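\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\title{\textbf{On all-loop exactness of $N=2$ supersymmetric\\ integrable sigma-models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study higher loop corrections to integrable K\"ahler ($N=2$) sigma-models, which have so far been controlled through five loops. We show that there is a covariant scheme in which the sausage metric solves the RG equation to all orders. In the same scheme the UV fixed point of the complete $T$-dual of the $\eta$-deformed $\mathbb{CP}(n-1)$ model is exact to all orders for every $n$. We also prove that the $\lambda$-deformed $SU(n)/U(n-1)$ model is K\"ahler for every $n$ and find its potential. Both families are shown to solve the five-loop equation for all $n$ and all values of the deformation parameter.
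\end{abstract}

\section{Introduction}
A torsion-free $N=2$ sigma-model in two dimensions is specified by a K\"ahler potential,
\begin{equation}
S=\int K(\Phi,\bar\Phi)\,d^2\sigma\,d^4\theta .
\end{equation}
Renormalization changes the function $K$, and at one loop the metric follows the Ricci flow \cite{Friedan}. Integrable deformations of symmetric spaces give explicit ancient solutions of this flow, the oldest being the sausage \cite{FOZ}. In bosonic models these solutions are corrected at higher loops \cite{HLT,AL}. With $N=2$ supersymmetry the two- and three-loop terms vanish in minimal subtraction (MS), and the five-loop term can be removed \cite{GKZ}. The four- and six-loop terms, however, are present in every scheme \cite{GVZ,JJP6}. A background can therefore be exact only because of its special geometry.

Alfimov, Kalinichenko and Litvinov \cite{AKL} found a scheme in which the four-loop term is a constant on the complete $T$-dual of the $\eta$-deformed $\mathbb{CP}(n-1)$ model \cite{Litvinov,BL}. They conjectured that in some scheme this model is one-loop exact, and that the four-loop statement also holds for the $\lambda$-deformed $SU(n)/U(n-1)$ model \cite{Sfetsos,HMS}. Alfimov and Kurakin \cite{AK} extended the scheme to five loops. As reported in \cite{AK}, the underlying identity has been verified for $n=2,4,8$ in the $\eta$ case and for $n=2,3$ in the $\lambda$ case. For larger $n$ it was not known whether the $\lambda$-model is K\"ahler.

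All-order statements are available for conformal cosets. Their supersymmetric backgrounds are uncorrected in the scheme defined by the CFT \cite{TseytlinSUSY}. For the supersymmetric black hole this has been matched with the $\beta$-function through five loops \cite{JJPbh,TseytlinSUSY}, and for the bosonic one an all-order redefinition involving the dilaton is known \cite{TseytlinRedef}.

In this paper we construct a single scheme, related to MS by a local covariant redefinition of $K$ with numerical coefficients, in which the following statements hold.
\begin{enumerate}
\item The sausage and its $T$-dual solve the RG equation to \emph{all} loop orders, with the one-loop running of the coupling. This is the conjecture of \cite{AKL} for $n=2$.
\item For \emph{every} $n$, the UV fixed point of the $T$-dual $\eta$-model solves the RG equation to all loop orders.
\item For \emph{every} $n$, the $\lambda$-model is K\"ahler, with potential
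\begin{equation}\label{K}
K=\frac1\hbar\sum_{i,j=1}^n\Li(z_i\bar z_j),\qquad z_1\cdots z_n=\lambda ,
\end{equation}
and the $T$-dual $\eta$-model is a limit of it. Both solve the RG equation through five loops with $\lambda=e^{n\hbar t/2}$.
\end{enumerate}
The third statement is a calculation based on the known coefficients of the $\beta$-function. The first two need no new coefficient. They use the standard locality theorem of perturbative renormalization, recalled in section \ref{beta}. We do not obtain all-loop exactness along the whole flow for $n\ge3$, nor for the $\lambda$-model.

Section \ref{beta} describes scheme changes and the constraint that $T$-duality places on the $\beta$-function. Section \ref{metrics} treats the metrics and proves statement 3. Section \ref{allloop} proves statements 1 and 2, and section \ref{conclusion} lists open questions. Two algebraic calculations are given in the appendices.

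\section{Beta-function, schemes and $T$-duality}\label{beta}
We use complex conventions: $G_{\mu\bar\nu}=\partial_\mu\partial_{\bar\nu}K$, $R_{\mu\bar\nu}=-\partial_\mu\partial_{\bar\nu}\log\det G$, $R=G^{\mu\bar\nu}R_{\mu\bar\nu}$ and $\Delta=G^{\mu\bar\nu}\nabla_\mu\nabla_{\bar\nu}$. A \emph{scalar of weight $w$} is a polynomial in the curvature and its covariant derivatives, fully contracted and with numerical coefficients, which scales as $\hbar^w$ when $K\sim\hbar^{-1}$. Up to K\"ahler transformations the RG equation is
\begin{equation}\label{RG}
\dot K=\log\det G-\sum_{w\ge1}\beta_w[K],
\end{equation}
where the $(w+1)$-loop term $\beta_w$ is a scalar of weight $w$. We write $\simeq$ for equality up to a function of $t$ alone. A one-loop solution is exact if $\beta_w\simeq0$ on it for all $w$.

A change of scheme is a substitution $K_{\rm old}=K+\Psi[K]$. If $\Psi$ is a scalar of weight $w-1$, the terms of lower weight in \eqref{RG} are unchanged and
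\begin{equation}\label{shift}
\beta_w\to\beta_w+\square\Psi,\qquad \square=\partial_t-\Delta ,
\end{equation}
where $\partial_t$ is taken along $\dot G_{\mu\bar\nu}=-R_{\mu\bar\nu}$.

\paragraph{The first five loops.}
In MS one has $\beta_1=\beta_2=0$ and $\beta_3=\frac{\zeta(3)}{12}(S_1+S_2)$ \cite{GVZ}, where in a unitary frame
\begin{equation}
S_1=R_{\mu\bar\nu\rho\bar\sigma}R_{\nu\bar\alpha\sigma\bar\beta}R_{\alpha\bar\mu\beta\bar\rho},\qquad
S_2=R_{\mu\bar\nu\rho\bar\sigma}R_{\sigma\bar\rho\alpha\bar\beta}R_{\beta\bar\alpha\nu\bar\mu}.
\end{equation}
The next term $\beta_4$ is a multiple of $\square\beta_3$, so it is removed by $\Psi_3\propto S_1+S_2$ \cite{GKZ,JJP6,AK}. Define
\begin{equation}
W=R_{\mu\bar\nu\rho\bar\sigma}R_{\nu\bar\mu}R_{\sigma\bar\rho},\quad
Q=\tr\Ric^3,\quad
U=R_{\nu\bar\mu}\nabla_\mu\nabla_{\bar\nu}R,\quad
N=\nabla_\rho R_{\mu\bar\nu}\nabla_{\bar\rho}R_{\nu\bar\mu}.
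\end{equation}
From $\dot R_{\mu\bar\nu}=\nabla_\mu\nabla_{\bar\nu}R=\Delta R_{\mu\bar\nu}+R_{\mu\bar\nu\rho\bar\sigma}R_{\sigma\bar\rho}-R_{\mu\bar\rho}R_{\rho\bar\nu}$ one finds
\begin{equation}
\square\,\tr\Ric^2=2W-2N,\qquad \square\Delta R=3U-2W+2Q+2N .
\end{equation}
The redefinition of \cite{AKL} is $\Psi_2=-\frac{\zeta(3)}{12}\bigl(\frac52\tr\Ric^2+\Delta R\bigr)$, and it does not affect weight four. Together with $\Psi_3$ it gives the scheme of \cite{AK},
\begin{equation}\label{five}
\beta_1=\beta_2=\beta_4=0,\qquad \beta_3=\frac{\zeta(3)}{12}E,\qquad E=(S_1+S_2+Q-3W)+3(N-U-Q).
\end{equation}

\paragraph{$T$-duality.}
Consider one chiral field with $K=K(x)$, $x=\Phi+\bar\Phi$. Classically the dual potential is the Legendre transform $K^\vee(y)=xy-K(x)$, $y=K'(x)$ \cite{RV}. That $T$-duality commutes with the RG flow after local corrections is an old idea, tested at low orders in \cite{TseytlinDual,Balog,HO}. We need the following all-order form of it.

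\medskip\noindent
\emph{In any scheme there are polynomials $T_w[K]$ in $1/K'',K''',K'''',\dots$, of weight $w\ge1$ and invariant under rescalings of $x$, such that $\bigl(K+\sum T_w[K]\bigr)^\vee$ solves \eqref{RG} whenever $K$ does.}
\medskip

The derivation uses the locality theorem: two supersymmetric regularizations, which may also differ by higher-derivative terms at the cutoff scale, are related by a finite local redefinition of the couplings (see e.g.\ \cite{Polchinski}). Power counting and R-symmetry allow only a redefinition of the potential. Its $L$-loop part is a sum of $L$-loop graphs with derivatives of $K$ as vertices and the inverse metric as edges.

At nonzero momentum a general superfield splits into chiral, antichiral, twisted chiral and twisted antichiral parts. Let $\Pi$ project on the first two. Expand around a constant $x_0$, so that the Lagrangian is $\frac12G_0X^2+V(X)$ with $X=\Phi+\bar\Phi$ and $G_0=K''(x_0)$. Cut off the propagator of $X$ with a smooth, rapidly decaying $\rho(p^2/\Lambda^2)$, $\rho(0)=1$, and split it as
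\begin{equation}\label{split}
\frac{\rho\,\Pi}{G_0}=\frac{\rho}{G_0}-\frac{\rho\,(1-\Pi)}{G_0}.
\end{equation}
Accordingly write $X=\xi+Y$ and integrate over $\xi$ first. Its propagator is proportional to $\delta^4(\theta-\theta')$, and neither it nor the vertices contain spinor derivatives. Every loop of $\xi$ thus contains $\delta^4(0)=0$, and the integral is given exactly by trees. Since $\rho$ is smooth, the trees have an expansion in $\partial^2/\Lambda^2$.

The second term of \eqref{split} is the cut-off propagator of a twisted chiral field plus its conjugate, with Lagrangian $-\frac12G_0Y^2$. Adding the trees without derivatives to this Lagrangian gives, up to constant and linear terms,
\begin{equation}
-\tfrac12G_0Y^2+\mathop{\rm ext}_\xi\bigl[\tfrac12G_0\xi^2+V(Y+\xi)\bigr]=-K^\vee\bigl(K'(x_0)+G_0Y\bigr).
\end{equation}
The mirror automorphism $\theta^-\leftrightarrow\bar\theta^-$ turns this into a chiral model with potential $K^\vee$. Hence one and the same set of Feynman integrals regularizes the model $K$ and, with higher-derivative terms at the cutoff, the model $K^\vee$.

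Now apply the locality theorem on both sides. This gives a local relation between the two renormalized potentials at equal scales. It is independent of the scale, so it intertwines the flows. It is also independent of $x_0$, because it is characterized by equating the correlators of the current multiplet $K'$ with those of the dual field. We may therefore evaluate it at $x_0=x$, where it is polynomial in the vertices and in $1/K''$. Its one-loop term is a multiple of $\log K''$, which we remove by a fixed shift of $t$ in one of the models. This proves the statement.

Put $K_1=K+\sum T_w[K]$. Since $\partial_tK_1^\vee|_y=-\partial_tK_1|_x$ and $(K_1^\vee)''=1/K_1''$, the statement is equivalent to the local identity
\begin{equation}\label{inter}
\dot K_1=\log K_1''+\sum_w\beta_w[K_1^\vee],
\end{equation}
where the dot is computed from \eqref{RG}.

At four loops \eqref{inter} can be checked directly. In MS $\beta_3=\frac{\zeta(3)}6R^3$, so we need $\square T_2=\frac{\zeta(3)}{6}(R^3+R_\vee^3)$, where $R_\vee$ is the curvature of $K^\vee$. With $\nu=(G')^2/G^3$ one has $R_\vee=-R-\nu$, $\square\nu=-R^2-R_\vee^2$ and $|\nabla\nu|^2=\nu(R-R_\vee)^2$. Hence $\square\nu^2=4(R^3+R_\vee^3)$ for arbitrary $K(x)$, and $T_2=\frac{\zeta(3)}{24}\nu^2$.

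\section{Metrics of the $\lambda$-model and of the $T$-dual $\eta$-model}\label{metrics}
Let $g\in SU(n)$ and $j=g^{-1}dg$. Let $U(n-1)$ be the stabilizer of the line spanned by a unit vector $v$, and let $\mathbb P$ be the projector on the coset directions. Put $\langle X,Y\rangle=-\tr XY$ and $\Omega=1+(\lambda^{-1}-1)\mathbb P$, with $0<\lambda<1$. After the gauge fields are eliminated, the Lagrangian of the $\lambda$-model \cite{Sfetsos,HMS} is
\begin{equation}\label{lag}
\hbar\,\mathcal L=\tfrac12\langle j_+,j_-\rangle-\langle j_+,A_-\rangle+{\rm WZ},\qquad
\Omega A=gAg^{-1}-dg\,g^{-1}.
\end{equation}
The second equation defines the one-form $A$. Write $A=A_{\mathfrak h}+e$ with $e=\mathbb PA=\varepsilon v^\dagger-v\varepsilon^\dagger$ and $\varepsilon\perp v$, and set $\sigma=\lambda^{-2}-1$. Since $g^{-1}(\Omega A)g=A-j$, the symmetric part of \eqref{lag} is
\begin{equation}\label{sym}
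\tfrac12\bigl(|A-j|^2-|A|^2\bigr)=\tfrac12\bigl(|\Omega A|^2-|A|^2\bigr)=\sigma\,\varepsilon^\dagger\varepsilon .
\end{equation}
We normalize $\hbar$ so that $G_{\mu\bar\nu}dz^\mu d\bar z^{\nu}=\sigma\varepsilon^\dagger\varepsilon/\hbar$.

\paragraph{K\"ahler potential.}
The complex coordinates are the eigenvalues $z_i$ of the matrix
\begin{equation}
Z=\bigl(1-(1-\lambda)vv^\dagger\bigr)g,\qquad \det Z=\lambda .
\end{equation}
They are gauge invariant. For generic $g$ they are distinct and $|z_i|<1$. Using $dg=gA-(\Omega A)g$ and $v^\dagger Z=\lambda v^\dagger g$ one finds
\begin{equation}
dZ=[Z,A]-\sigma\,\varepsilon v^\dagger Z,\qquad 1-Z^\dagger Z=\sigma Z^\dagger vv^\dagger Z .
\end{equation}
The first relation gives $dz_i=-\sigma z_i\,v^\dagger\Pi_i\varepsilon$, where $\Pi_i$ are the spectral projectors of $Z$. The second gives a telescoping sum, familiar from the theory of contractions with a rank-one defect:
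\begin{equation}
\sum_{i,j}\frac{dz_i\,d\bar z_j}{1-z_i\bar z_j}=\sigma^2\sum_{m\ge1}|v^\dagger Z^m\varepsilon|^2
=\sigma\sum_{m\ge0}\bigl(|Z^m\varepsilon|^2-|Z^{m+1}\varepsilon|^2\bigr)=\sigma\,\varepsilon^\dagger\varepsilon .
\end{equation}
So the metric is K\"ahler with potential \eqref{K}, and the components of $\varepsilon$ span the $(1,0)$-forms. For $n=2$ a potential was found in \cite{AK} in elliptic coordinates.

\paragraph{Absence of torsion.}
By \eqref{lag}, $\Omega A$ is a gauge transform of $A$. The transformation law of the Chern--Simons form shows that the torsion of \eqref{lag} is proportional to
\begin{equation}
{\rm CS}(\Omega A)-{\rm CS}(A)=\sigma\,\tr(e\wedge De),\qquad D=d+[A_{\mathfrak h},\,\cdot\,].
\end{equation}
Comparing the curvatures of the two connections gives $(\Omega-{\rm Ad}_g)F(A)=-\sigma\,e\wedge e$. The right side has type $(1,1)$, hence so does $De=\mathbb PF(A)$. The K\"ahler form is closed, so $D\varepsilon^\dagger\wedge\varepsilon-\varepsilon^\dagger\wedge D\varepsilon=0$. These two terms have types $(2,1)$ and $(1,2)$ and must vanish separately. Therefore $\tr(e\wedge De)=0$ and the $B$-field is closed.

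\paragraph{One-loop flow.}
Put $u_i=\log z_i$, so that $\sum du_i=0$, and
\begin{equation}\label{G}
G=\frac1\hbar\sum_{i,j}c_{ij}\,du_i\,d\bar u_j,\qquad c_{ij}=c(u_i+\bar u_j),\qquad c(\theta)=\frac12\,\frac{1+e^\theta}{1-e^\theta}.
\end{equation}
The determinant of the restriction of a matrix to the hyperplane $\sum du_i=0$ is the sum of its cofactors. Here this sum equals $\det(c_{ij}+\frac12)-\det(c_{ij}-\frac12)$, and Cauchy's formula gives
\begin{equation}\label{det}
\det(\hbar G)=(1-\lambda^2)\,\frac{\prod_{i<j}(z_i-z_j)(\bar z_i-\bar z_j)}{\prod_{i,j}(1-z_i\bar z_j)} .
\end{equation}
At fixed $\lambda^{-1/n}z_i$ we have $\dot K=-\frac{2\dot\lambda}{n\hbar\lambda}\sum\log(1-z_i\bar z_j)$. Thus the one-loop equation holds with $\lambda=e^{n\hbar t/2}$.

\paragraph{The $\eta$-model.}
Treat $z$ and $\bar z$ as independent. Rescale $z_i\to M^{\,i-(n+1)/2}z_i$ and $\bar z_j\to M^{(n+1)/2-j}\bar z_j$, and let $M\to\infty$. Then $c_{ij}\to\frac12\,{\rm sgn}(j-i)$ for $i\ne j$, and
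\begin{equation}\label{eta}
\hbar\,G\to\sum_ic(\theta_i)\,du_i\,d\bar u_i+\frac12\sum_{i<j}(du_i\,d\bar u_j-du_j\,d\bar u_i),\qquad \theta_i=u_i+\bar u_i,\quad \sum_i\theta_i=\log\lambda^2 .
\end{equation}
Substitute $du_i={\rm i}(d\zeta_i-d\zeta_{i-1})$ and $d\bar u_i={\rm i}(d\bar\zeta_i-d\bar\zeta_{i-1})$ with $\zeta_0=\zeta_n=0$. Up to normalization, \eqref{eta} becomes the metric of the complete $T$-dual of the $\eta$-model in the form of \cite{BL,AKL}. A limit of this kind was observed for spheres in \cite{HT}. The determinant \eqref{det} tends to $(1-\lambda^2)/\prod(1-e^{\theta_i})\neq0$, so every identity between scalars passes to the limit.

\paragraph{Four and five loops.}
In appendix \ref{curv} we prove that for every $n$ the metric \eqref{G} satisfies
\begin{equation}\label{two}
S_1+S_2+Q=3W,\qquad N-U-Q=-n^2(n-1)\,\hbar^3\,\frac{\lambda^2(1+\lambda^2)}{(1-\lambda^2)^3}.
\end{equation}
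With $\kappa=\frac{1-\lambda}{1+\lambda}$ this gives $2E=-\frac3{16}n^2(n-1)\hbar^3(\kappa-\kappa^{-1})^2(\kappa+\kappa^{-1})$, the value proposed in \cite{AKL}. In view of \eqref{five}, statement 3 follows.

\section{All loops}\label{allloop}
\paragraph{The sausage.}
For $n=2$ set $\theta_{1,2}=\hbar(t\pm x)\pm{\rm i}\pi$ in \eqref{eta}. This gives the sausage $K_0(x)$, with metric
\begin{equation}
K_0''=s=\frac{-\hbar\sinh\hbar t}{\cosh\hbar t+\cosh\hbar x},\qquad t<0 .
\end{equation}
Let $\delta=s'/s$, $a=-\hbar\coth\hbar t$ and $b=a^2-\hbar^2$. Then
\begin{equation}\label{ode}
\delta^2=s^2-2as+\hbar^2,\qquad \delta'=\dot s=s^2-as,\qquad \dot a=b,\qquad \dot b=2ab .
\end{equation}
Since $\Delta=s^{-1}\partial_x^2$, it follows that for every integer $k$
\begin{equation}\label{box}
\square s^k=-k^2\bigl(s^{k+1}-2as^k+\hbar^2s^{k-1}\bigr).
\end{equation}
We shall use three facts.

(i) \emph{On $K_0$, each $T_w$ is a Laurent polynomial in $s$, and each scalar is a polynomial in $s$. The coefficients are polynomials in $a$ and $\hbar^2$, and the total degree equals the weight.} Indeed, by \eqref{ode} the derivative $K_0^{(m)}$ is a polynomial in $s,a,\delta$ of degree $m-1$, with parity $(-1)^m$ in $\delta$. Invariance under rescalings of $x$ makes every monomial even in $\delta$, so $\delta$ can be eliminated. A scalar has no negative powers of $s$, because it is bounded at the poles $s\to0$ of the sausage, where the metric is smooth.

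(ii) \emph{If a scalar equals $F(s)$ on $K_0$, it equals $F(\hbar^2/s)$ on $K_0^\vee$.} In the coordinate $y/\hbar$ the dual metric is $\tilde s=\hbar^2/s$. Its logarithmic derivative is $\tilde\delta=-\hbar\delta/s$, and $\tilde\delta^2=\tilde s^2-2a\tilde s+\hbar^2$. This is the first equation of \eqref{ode} with the same $a$, and it determines all the derivatives.

(iii) \emph{Every homogeneous polynomial in $s,a,\hbar^2$ of degree $w\ge4$ is, up to a function of $t$, the value on $K_0$ of a scalar of weight $w$.} This is proved in appendix \ref{scalars}.

We now argue by induction on the loop order. By \eqref{five} and \eqref{two}, $\beta_j[K_0]\simeq0$ for $j\le4$. Let $w\ge5$, and suppose that in some scheme $\beta_j[K_0]\simeq0$ for all $j<w$. By (ii) the same holds on $K_0^\vee$.

Evaluate \eqref{inter} on $K_0$. If $j<w$ and $T_1,\dots,T_{j-1}\simeq0$, its part of weight $j+1$ reads
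\begin{equation}\label{step}
\square T_j\simeq\beta_{j+1}[K_0]+\beta_{j+1}[K_0^\vee].
\end{equation}
By \eqref{box}, a Laurent polynomial with $\square T\simeq0$ has $T\simeq0$, as one sees from its highest and lowest powers of $s$. Hence $T_j\simeq0$ successively for $j=1,\dots,w-2$. For $j=w-1$ we obtain
\begin{equation}\label{key}
\square T_{w-1}\simeq F(s)+F(\hbar^2/s),\qquad F=\beta_w[K_0].
\end{equation}

Let $T^+$ be the part of $T_{w-1}$ with positive powers of $s$. By \eqref{box}, $\square T^+$ has no negative powers, and $\square(T_{w-1}-T^+)$ has no positive ones. Since $F$ is a polynomial, \eqref{key} gives
\begin{equation}
\square T^+\simeq F(s).
\end{equation}
By (i) and (iii) there is a scalar $\Psi_{w-1}$ with $\Psi_{w-1}[K_0]\simeq-T^+$. By \eqref{shift}, the corresponding change of scheme makes $\beta_w[K_0]\simeq0$ and leaves the lower orders intact. This completes the induction. Each order is modified only finitely many times, so the changes combine into one scheme. By (ii) the dual background is exact in it as well, and statement 1 is proved.

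Duality is essential here. A term $s\,f(a,b)$ in $\beta_w[K_0]$ with $f\ne0$ could not be removed, since by \eqref{box} it is not of the form $\square(\text{polynomial})$ modulo functions of $t$. Equation \eqref{key} is what excludes such terms.

\paragraph{The UV fixed point for arbitrary $n$.}
Let $\lambda\to0$ in \eqref{eta} with $\theta_1,\dots,\theta_{n-1}$ fixed. This gives the background associated with the Kazama--Suzuki CFT \cite{AKL,AK}. Eliminating $u_n$, we find
\begin{equation}\label{tri}
K=\sum_{i=1}^{n-1}k(\theta_i)+\frac1\hbar\sum_{i<j\le n-1}u_i\bar u_j,\qquad k''(\theta)=\frac1{\hbar\,(1-e^{\theta})}.
\end{equation}
The metric is a triangular matrix. Each diagonal entry is the $n=2$ background at $b=0$, which is exact because the identities above are polynomial in $s,a,b$.

In holomorphic coordinates any scalar is a sum of directed graphs. The vertices are derivatives of $K$, with holomorphic indices incoming and antiholomorphic ones outgoing, and the edges are inverse metrics. A graph is \emph{strongly connected} if every vertex can be reached from every other (such graphs are used for K\"ahler invariants in \cite{Xu}).

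Take a potential of the form \eqref{tri} with an arbitrary function $k$. All indices at a vertex of valence at least three coincide. The inverse metric is triangular, so the index is monotonic along directed paths. In a strongly connected graph all indices are therefore equal, and the graph is the sum of its values on the one-dimensional potentials $k(\theta_i)$. It remains to see that only such graphs occur in the MS $\beta$-function and in our change of scheme.

For the $\beta$-function, consider a vacuum supergraph on a constant background which is not strongly connected. It has a part attached to the rest only through its chiral fields. Fix one vertex outside this part and integrate over the vertices inside it. The result is a supersymmetric, R-neutral functional of chiral superfields alone. The fermions and auxiliary fields have R-charges of the same sign, so the functional depends only on the scalar components. Supersymmetry then forces it to vanish. Its subtraction graphs either have the same property or contain the counterterm of a smaller graph that does, so they vanish too.

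For the change of scheme, the induction fixed each $\Psi_w$ with $w\ge4$ only in complex dimension one. There it is a polynomial in the derivatives $\partial^p\bar\partial^qK$, $p,q\ge2$, taken in K\"ahler normal coordinates, with $\sum p=\sum q$ in each monomial. Extend a monomial to higher dimensions by running a directed cycle through all its factors and contracting the remaining indices in any way. This gives a strongly connected graph. The scalars $\Psi_2$ and $\Psi_3$ consist of connected graphs with $p=q$ at every vertex, which are strongly connected too. Passing to general coordinates replaces each vertex by trees that are directed from all incoming legs, through a centre, to all outgoing legs. This preserves strong connectivity.

Thus both the change of scheme and the MS flow preserve the form \eqref{tri} and act on each $k(\theta_i)$ as in one dimension. Statement 2 follows from statement 1.

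\section{Conclusion}\label{conclusion}
We have found a scheme in which the sausage, and the fixed points \eqref{tri} for all $n$, receive no corrections at any loop order. In the same scheme the $\lambda$-model and the $T$-dual $\eta$-model are uncorrected through five loops for all $n$. Two questions remain.

\paragraph{The full flow for $n\ge3$ and the $\lambda$-model.}
The induction used the self-duality (ii) and the completeness property (iii). We have no analogue of either for $n\ge3$, and the $n=2$ $\lambda$-model has no isometry to dualize. The formulas of appendix \ref{curv} should make a six-loop test possible for all $n$ at once.

\paragraph{Universal schemes.}
Beyond five loops we allowed arbitrary covariant redefinitions of the K\"ahler potential. For two-dimensional targets they can be written as redefinitions of the metric that do not involve the complex structure. We have not shown that their extensions to higher dimensions can be chosen with this property, which was imposed at four loops in \cite{AKL}.

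\appendix
\section{Curvature of the $\lambda$-model}\label{curv}
Here we prove \eqref{two}. Set $\hbar=1$ and
\begin{equation}
C=\frac12\,\frac{1+\lambda^2}{1-\lambda^2},\qquad h_{ij}=c_{ij}-C,\qquad m_{ij}=c_{ij}+C,\qquad f_{jk}=\frac12\,\frac{\bar z_j+\bar z_k}{\bar z_j-\bar z_k}.
\end{equation}
Let $\mathfrak b(z)=\prod_i\frac{z-z_i}{1-\bar z_iz}$ and $p_i=z_i\mathfrak b'(z_i)$, and let bars denote the conjugate objects. Then $1/\mathfrak b(z)=\bar{\mathfrak b}(1/z)$. The logarithmic derivative of $\bar{\mathfrak b}$ gives
\begin{equation}\label{exp}
\bar{\mathfrak b}(\bar z_je^y)=\bar p_j\,y\,\bigl(1+(d_j+C)y+\dots\bigr),\qquad d_j=\sum_{k\ne j}f_{jk}+\sum_ic_{ij}-C .
\end{equation}
Define matrices $L^\pm$ by $L^\pm_{jj}=d_j$ and $L^\pm_{jk}=f_{jk}\pm C$ for $j\ne k$.

\paragraph{Residue sums.}
A sum $\sum_i\varphi(z_i)/p_i$ is minus the sum of the residues of $\varphi\,dz/(z\mathfrak b)$ at $0$, $\infty$ and the points $1/\bar z_j$. The first two contribute a multiple of $\varphi(0)-\lambda^2\varphi(\infty)$, which vanishes for $\varphi=h$ and for $\varphi=hhm$. At $z=e^x/\bar z_j$ the function $1/\mathfrak b$ has a simple zero, while $c_{ij}$ and $c_{ik}$, viewed as functions of $z=z_i$, become $-1/x+O(x)$ and $f_{jk}+O(x)$. So only repeated indices contribute there. It follows that
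\begin{equation}
H^{ij}=\frac{h_{ij}}{p_i\bar p_j}
\end{equation}
satisfies $\sum_iH^{ij}=0=\sum_jH^{ij}$ and $\sum_iH^{ik}c_{ij}=\delta_{jk}+(\text{a term independent of }j)$. Thus $H$ is the inverse metric. In the same way, using \eqref{exp}, the sum $\mathcal V_{jk;l}=\sum_ih_{ij}h_{ik}m_{il}/p_i$ vanishes for distinct $j,k,l$, and
\begin{equation}\label{V}
\mathcal V_{jj;k}=\bar p_jL^+_{jk},\qquad \mathcal V_{jk;j}=\bar p_jL^-_{jk}.
\end{equation}
Since $c'=c^2-\frac14=hm+C^2-\frac14$, we also get
\begin{equation}\label{ricL}
\sum_ic'_{ij}H^{ik}=\bar p_jL^-_{jk}/\bar p_k .
\end{equation}

\paragraph{Curvature.}
By \eqref{det}, $\Ric=-\sum c'_{ij}du_id\bar u_j$. By \eqref{ricL}, $R=-\sum d_j=nC-\sum c_{ij}$, so $\partial\bar\partial R=-\sum c''_{ij}du_id\bar u_j$. Differentiating \eqref{G} gives
\begin{equation}
R(\xi,\bar\chi,\eta,\bar\psi)=-\sum M_{ij}\xi^i\eta^i\bar\chi^j\bar\psi^j,\qquad
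\nabla_\xi\Ric(\eta,\bar\chi)=-\sum M_{ij}\xi^i\eta^i\bar\chi^j,
\end{equation}
where
\begin{equation}
M_{ij}=c''_{ij}-\sum_{i',k}c'_{ik}H^{i'k}c'_{i'j}=c''_{ij}-\bar p_j\sum_kL^-_{jk}c'_{ik}/\bar p_k .
\end{equation}
To evaluate the last sum, consider the form
\[
\Bigl(\frac12\,\frac{\bar z_j+w}{\bar z_j-w}-C\Bigr)\,c'\bigl(\log z_iw\bigr)\,\frac{dw}{w\,\bar{\mathfrak b}(w)} .
\]
It is regular at $0$ and $\infty$. Its residues are $L^-_{jk}c'_{ik}/\bar p_k$ at $\bar z_k$ for $k\neq j$, $(d_jc'_{ij}-c''_{ij})/\bar p_j$ at $\bar z_j$, and $p_im_{ij}$ at $1/z_i$. They sum to zero, so
\begin{equation}
M_{ij}=p_i\bar p_j\,m_{ij}.
\end{equation}
By \eqref{ricL}, the Ricci tensor with raised indices is $-P^{ij}$, with $P^{ij}=\sum_kh_{ik}L^-_{kj}/(p_i\bar p_j)$.

\paragraph{First identity.}
By \eqref{V}, $\sum_iM_{ij}(H^{ik})^2=\bar p_jL^+_{kj}/\bar p_k$. Hence $S_1=-\tr(L^+)^3$, while \eqref{ricL} gives $Q=-\tr(L^-)^3$. Put
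\[
\Sigma_1=\sum_jd_j^3,\qquad \Sigma_2=\sum_{j\ne k}d_j(C^2-f_{jk}^2),\qquad \Sigma_3=\sum_{j\ne k}\frac{\bar p_j}{\bar p_k}(L^-_{jk})^2L^+_{jk}.
\]
Off the diagonal $L^+_{jk}=-L^-_{kj}$, so the terms with three distinct indices cancel in $S_1+Q$. We find
\begin{align}
S_1+Q&=-2\Sigma_1-6\Sigma_2,\\
S_2&=-\sum_{j,k,l}\frac{\mathcal V_{kl;j}\mathcal V_{jl;k}\mathcal V_{jk;l}}{\bar p_j\bar p_k\bar p_l}=-\Sigma_1-3\Sigma_3,\\
W&=-\sum_{i,j}M_{ij}(P^{ij})^2=-\sum_{j,k,l}\frac{L^-_{kj}L^-_{lj}\mathcal V_{kl;j}}{\bar p_j}=-\Sigma_1-2\Sigma_2-\Sigma_3 .
\end{align}
Therefore $S_1+S_2+Q=3W$.

\paragraph{Second identity.}
We have
\begin{equation}
N=\sum M_{ij}(H^{ik})^2M_{i'k}H^{i'j}=\sum_{i,j,k}L^+_{kj}h_{ij}m_{ik},\qquad
U+Q=\sum P^{ik}M_{ik}=\sum_{i,j,k}L^-_{jk}h_{ij}m_{ik}.
\end{equation}
The addition formula $c_{ij}c_{ik}-\frac14=f_{jk}(c_{ij}-c_{ik})$ then gives
\begin{equation}
N-U-Q=2\sum_i\sum_{j\ne k}(C-f_{jk})\Bigl[(C+f_{jk})(c_{ij}-c_{ik})-\bigl(C^2-\tfrac14\bigr)\Bigr].
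\end{equation}
The terms odd under $j\leftrightarrow k$ drop out, leaving $-2n^2(n-1)C(C^2-\frac14)$. Restoring $\hbar$, we obtain \eqref{two}.

\section{Scalars on the sausage}\label{scalars}
Here we prove fact (iii). Let $r=-R=s-a$. The polynomials in $s,a,\hbar^2$ are the polynomials in $r,a,b$, which have degrees $1,1,2$. By \eqref{ode},
\begin{equation}
\Delta r=2r^2+ar-b,\qquad |\nabla r|^2=(r+a)(r^2-b),\qquad \dot r=r^2+ar-b .
\end{equation}
Let $\mathcal A$ be the graded algebra of values of scalars on the sausage, and let $\mathcal A'=\mathcal A+\mathbb R[a,b]$. Both are stable under $\Delta$ and $\partial_t$. The algebra $\mathcal A$ contains $r$, $ar-b$ and $ab=r\Delta r-|\nabla r|^2-r^3$. It therefore contains the nonzero polynomials $I_k=\partial_t^{k-3}(ab)$ of degree $k\ge3$.

Let $\mathcal L$ be the space of $f\in\mathbb R[a,b]$ with $rf\in\mathcal A'$. It contains $1$ and all products of the $I_k$. Since $(2\partial_t-\Delta)(rf)=r(2\dot f+af)-bf$, it is stable under $\mathcal D=2\partial_t+a$, which acts by
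\begin{equation}
\mathcal D(a^jb^i)=(4i+1)\,a^{j+1}b^i+2j\,a^{j-1}b^{i+1}.
\end{equation}
Looking at the lowest power of $b$ shows that $\mathcal D$ is injective. In particular $\mathcal L$ contains $a$, $a^2+2b$ and $a^3+14ab$.

We claim that $\mathcal L$ contains all polynomials of degree $m\ge3$. These form a space of dimension $\lfloor m/2\rfloor+1$. Degree three is spanned by $a^3+14ab$ and $I_3=ab$. Degree four is spanned by $\mathcal Da^3=a^4+6a^2b$, $\mathcal D(ab)=5a^2b+2b^2$ and $I_4=2a^2b+b^2$. From degree $2k$ to degree $2k+1$ the map $\mathcal D$ is bijective. From degree $2k-1$ to degree $2k$ its image has codimension one. This image is annihilated by
\begin{equation}
\ell(f)=\int_{-1}^{1}f(a,a^2-1)\,(1-a^2)^{-3/4}\,da,
\end{equation}
because $(1-a^2)^{-3/4}\mathcal Df=-2\frac{d}{da}\bigl[(1-a^2)^{1/4}f\bigr]$ at $b=a^2-1$. For $k\ge3$ we have $\ell(I_k^2)>0$, so $I_k^2\in\mathcal L$ supplies the missing direction. The claim follows by induction.

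Finally, $\square(r^if)=-i^2r^{i+1}f+(\text{lower powers of }r)$ for $f\in\mathbb R[a,b]$. Consider a monomial $r^if$ of degree $w\ge4$ with $i\ge1$. If $\deg f\ne2$, then $f\in\mathcal L$, and a multiple of $\square^{i-1}(rf)\in\mathcal A'$ has $r^if$ as its leading term in $r$. If $\deg f=2$, then $i\ge2$. In this case $\mathcal A$ contains $(ar-b)^2$, with leading term $r^2a^2$. Since $a^2+2b\in\mathcal L$, it also contains an element with leading term $r^2(a^2+2b)$. Applying $\square^{i-2}$ to a combination of these two again produces the leading term $r^if$. Induction on $i$ shows that every monomial of degree $w\ge4$ lies in $\mathcal A'$.

\begin{thebibliography}{99}
\bibitem{Friedan} D.~Friedan, Phys. Rev. Lett. \textbf{45} (1980) 1057.
\bibitem{FOZ} V.~Fateev, E.~Onofri and Al.~Zamolodchikov, Nucl. Phys. \textbf{B406} (1993) 521.
\bibitem{HLT} B.~Hoare, N.~Levine and A.~Tseytlin, \emph{Integrable sigma models and 2-loop RG flow}, arXiv:1910.00397.
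\bibitem{AL} M.~Alfimov and A.~Litvinov, \emph{On loop corrections to integrable 2D sigma model backgrounds}, arXiv:2110.05418.
\bibitem{GKZ} M.~Grisaru, D.~Kazakov and D.~Zanon, Nucl. Phys. \textbf{B287} (1987) 189.
\bibitem{GVZ} M.~Grisaru, A.~van de Ven and D.~Zanon, Phys. Lett. \textbf{B173} (1986) 423; Nucl. Phys. \textbf{B277} (1986) 388.
\bibitem{JJP6} I.~Jack, D.~R.~T.~Jones and J.~Panvel, \emph{Six-loop divergences in the supersymmetric K\"ahler sigma model}, hep-th/9311117.
\bibitem{AKL} M.~Alfimov, I.~Kalinichenko and A.~Litvinov, \emph{On $\beta$-function of $N=2$ supersymmetric integrable sigma-models}, arXiv:2311.14187.
\bibitem{Litvinov} A.~Litvinov, \emph{Integrable $\mathfrak{gl}(n|n)$ Toda field theory and its sigma-model dual}, arXiv:1901.04799.
\bibitem{BL} D.~Bykov and D.~L\"ust, \emph{Deformed $\sigma$-models, Ricci flow and Toda field theories}, arXiv:2005.01812.
\bibitem{Sfetsos} K.~Sfetsos, \emph{Integrable interpolations: from exact CFTs to non-Abelian T-duals}, arXiv:1312.4560.
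\bibitem{HMS} T.~Hollowood, J.~L.~Miramontes and D.~Schmidtt, \emph{Integrable deformations of strings on symmetric spaces}, arXiv:1407.2840.
\bibitem{AK} M.~Alfimov and A.~Kurakin, \emph{On $\beta$-function of $\mathcal N=2$ supersymmetric integrable sigma models II}, arXiv:2510.14148.
\bibitem{TseytlinSUSY} A.~Tseytlin, \emph{Conformal sigma models corresponding to gauged Wess--Zumino--Witten theories}, hep-th/9302083.
\bibitem{JJPbh} I.~Jack, D.~R.~T.~Jones and J.~Panvel, \emph{Exact bosonic and supersymmetric string black hole solutions}, hep-th/9201039.
\bibitem{TseytlinRedef} A.~Tseytlin, \emph{On field redefinitions and exact solutions in string theory}, hep-th/9308042.
\bibitem{RV} M.~Ro\v{c}ek and E.~Verlinde, \emph{Duality, quotients, and currents}, hep-th/9110053.
\bibitem{TseytlinDual} A.~Tseytlin, \emph{Duality and dilaton}, Mod. Phys. Lett. \textbf{A6} (1991) 1721.
\bibitem{Balog} J.~Balog, P.~Forg\'acs, Z.~Horv\'ath and L.~Palla, \emph{Quantum corrections of Abelian duality transformations}, hep-th/9606187.
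\bibitem{HO} P.~Haagensen and K.~Olsen, \emph{T-duality and two-loop renormalization flows}, hep-th/9704157.
\bibitem{Polchinski} J.~Polchinski, Nucl. Phys. \textbf{B231} (1984) 269.
\bibitem{HT} B.~Hoare and A.~Tseytlin, \emph{On integrable deformations of superstring sigma models related to $AdS_n\times S^n$ supercosets}, arXiv:1504.07213.
\bibitem{Xu} H.~Xu, \emph{A closed formula for the asymptotic expansion of the Bergman kernel}, arXiv:1103.3060.
\end{thebibliography}
\end{document}
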